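# The exact range of the weak compactness criterion on Orlicz and Hardy–Orlicz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lefèvre, Li, Queffélec and Rodríguez-Piazza proved that, if $\Psi\in\Delta^0$, an operator on a subspace of the Morse–Transue space $M^\Psi$ is weakly compact if and only if $\|Tf\|\le C_\varepsilon\|f\|_1+\varepsilon\|f\|_\Psi$ for every $\varepsilon>0$. We prove a quantitative form of this theorem with the best constant, and we answer their question by showing that $\Delta^0$ is necessary. For Hardy–Morse–Transue spaces we find the exact condition, which is strictly weaker. We then extend the criterion to the full Hardy–Orlicz space $H^\Psi$. In particular, $H^\Psi$ has property (V) if and only if $\Psi\in\nabla_2$, which answers a second question of the same authors. As an application, the two standard measures of weak noncompactness are not equivalent in some separable Orlicz space on $[0,1]$.

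## 1. Introduction

### Notation

An Orlicz function is a convex function $\Psi:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$ and satisfies $\Psi(x)/x\to\infty$. Its complementary function is $\Phi$. The probability space $(\Omega,\mathbb P)$ is not purely atomic. Scalars are complex, subspaces are closed, and operators are bounded with values in a Banach space $Y$.

Put $I(f)=\int\Psi(|f|)\,d\mathbb P$. The space $L^\Psi$ carries the Luxemburg norm, whose unit ball is $\{I\le1\}$. The closure of $L^\infty$ in $L^\Psi$ is
$$M^\Psi=\{f: I(\lambda f)<\infty\text{ for all }\lambda>0\}.$$
On the unit circle, $H^\Psi=H^1\cap L^\Psi$ and $HM^\Psi=H^1\cap M^\Psi$.

We give $L^\Phi=(M^\Psi)^*$ the dual norm. The condition $\Psi\in\nabla_2$ means $\Phi\in\Delta_2$, or equivalently $\Psi(\lambda x)\ge2\lambda\Psi(x)$ for some $\lambda>1$ and all large $x$. Under this condition $L^\infty$ is dense in $L^\Phi$, and $(M^\Psi)^{**}=L^\Psi$ isometrically [RR].

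Set
$$\beta_\Psi=\inf\{\beta>1:\ \Psi(\beta x)/\Psi(x)\to\infty\text{ as }x\to\infty\}\in[1,\infty].$$
The condition $\Psi\in\Delta^0$ means $\beta_\Psi<\infty$.

For a nonempty bounded set $K$ in a Banach space $E$, the two standard measures of weak noncompactness are
$$\operatorname{wk}(K)=\sup\{\operatorname{dist}(\xi,E):\xi\in\overline K^{\,w^*}\subset E^{**}\},$$
$$\omega(K)=\inf\{\varepsilon>0:K\subset K_0+\varepsilon B_E\text{ for some weakly compact }K_0\}.$$
We write $\operatorname{wk}(T^*)=\operatorname{wk}(T^*B_{Y^*})$. This vanishes exactly when $T$ is weakly compact. A space has *property (V)* if every operator on it that fixes no copy of $c_0$ is weakly compact.

### Previous results

The main theorem of [LLQR1] states that, if $\Psi\in\Delta^0$ and $X$ is a subspace of $M^\Psi$, then $T:X\to Y$ is weakly compact if and only if
$$\forall\varepsilon>0\ \ \exists C_\varepsilon\ \ \forall f\in X:\qquad \|Tf\|\le C_\varepsilon\|f\|_1+\varepsilon\|f\|_\Psi. \tag{W}$$
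It is deduced from a modular characterization of the operators that fix no copy of $c_0$. The authors show that it fails for $X=L^\Psi$, and they ask whether $\Delta^0$ is necessary. Perfekt [Pe] proved an analogue for o–O type spaces.

For the whole lattice $X=M^\Psi$, the criterion is dual to the Dunford–Pettis criterion in $L^\Phi$. The latter is equivalent to $1$-disjoint homogeneity, by results of Astashkin and of Leśnik, Maligranda and Tomaszewski (see [LMT]). Astashkin [As] characterized the Orlicz spaces with this property and gave an example with $\Psi\notin\Delta^0$. These lattice results do not cover general subspaces or Hardy–Orlicz spaces.

For $\Psi\in\nabla_2$, all subspaces of $M^\Psi$ have property (V), by results of Godefroy–Saab and Werner (see [LLQR2]). So does $L^\Psi$, by Leung [Leu]. Bourgain [Bo] proved that $H^\infty$ has property (V). Whether $H^\Psi$ has it is asked in [LLQR2, §4], where it is also shown that $H^\Psi$ is uncomplemented in $L^\Psi$ unless $L^\Psi$ is reflexive. I know of no earlier answer.

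### New results

For an operator $T$ on a subspace $X$ of $M^\Psi$, define
$$\rho(T)=\lim_{\delta\downarrow0}\ \sup\{\|Tf\|:f\in B_X,\ \|f\|_1\le\delta\},$$
$$m(T)=\lim_{\delta\downarrow0}\ \sup\{\|Tf\|:f\in X,\ I(f)\le\delta\}.$$
Thus $\rho(T)$ is the infimum of the $\varepsilon$ for which the inequality in (W) holds with some $C_\varepsilon$, and (W) says that $\rho(T)=0$.

Call a sequence $(f_n)$ in a Banach space *admissible* if $\|\sum a_nf_n\|\le\max|a_n|$ for all finitely supported $(a_n)$. Let $c(T)$ be the supremum of $\limsup\|Tf_n\|$ over all admissible sequences. By the Bessaga–Pełczyński theorem [Di], $c(T)=0$ if and only if $T$ fixes no copy of $c_0$.

**Theorem A.** *Let $T$ be an operator on a subspace of $M^\Psi$.*

1. *For every $\Psi$ we have $m(T)=c(T)$. If $\Psi\in\nabla_2$, then $\operatorname{wk}(T^*)=m(T)=c(T)$.*
2. *If $\Psi\in\Delta^0$, then*
$$\operatorname{wk}(T^*)\le\rho(T)\le\beta_\Psi\operatorname{wk}(T^*).$$
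*For every $\Psi\in\nabla_2$, the second inequality fails with any constant smaller than $\beta_\Psi$, both on $M^\Psi$ and on $HM^\Psi$.*
3. *Condition (W) characterizes weak compactness on every subspace of $M^\Psi$ if and only if $\Psi\in\Delta^0$.*

Say that $\Psi\in\Delta^0_*$ if there is **no** sequence $x_n\to\infty$ such that
$$\inf_n\frac{\Psi(tx_n)}{\Psi(x_n)}>0\qquad\text{for every }t>0. \tag{1}$$
Clearly $\Delta^0\Rightarrow\Delta^0_*$. In §4 we show that the converse fails and that $\Delta^0_*\Rightarrow\nabla_2$.

A subspace $X\subset M^\Psi$ *admits truncations* if $X\cap L^\infty$ is dense in $X$ and there is $D\ge1$ with the following property. For every $f\in X\cap L^\infty$ and $t>0$, some $g\in X$ satisfies
$$\|g\|_\infty\le Dt,\qquad \|f-g\|_1\le D\int_{\{|f|>t\}}|f|\,d\mathbb P. \tag{2}$$
The space $M^\Psi$ admits truncations, and so does $HM^\Psi$. For the latter, density follows by taking Fejér means. Property (2) follows from Jones's theorem [Jo, Pi]: if $f=a+b\in H^1$ with $a\in L^1$ and $b\in L^\infty$, then $f=a'+b'$ with $a',b'$ analytic, $\|a'\|_1\le D\|a\|_1$ and $\|b'\|_\infty\le D\|b\|_\infty$, where $D$ is an absolute constant.

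**Theorem B.** *If $\Psi\in\Delta^0_*$, then (W) characterizes weak compactness on every subspace of $M^\Psi$ that admits truncations, in particular on $HM^\Psi$. If $\Psi\notin\Delta^0_*$, this characterization fails both on $M^\Psi$ and on $HM^\Psi$.*

Outside $M^\Psi$, the measure $\mathbb P$ must be replaced by a positive functional.

**Theorem C.** *Let $Z=H^\Psi$ or $Z=L^\Psi$.*

1. *The following are equivalent: $Z$ has property (V); $Z$ is a Grothendieck space; $\Psi\in\nabla_2$.*
2. *Consider the following condition on an operator $T:Z\to Y$: there is a positive $\phi\in(L^\Psi)^*$ such that*
$$\forall\varepsilon>0\ \ \exists C_\varepsilon\ \ \forall f\in Z:\qquad\|Tf\|\le C_\varepsilon\,\phi(|f|)+\varepsilon\|f\|_\Psi. \tag{N}$$
*This condition characterizes the weakly compact operators on $Z$ if and only if $\Psi\in\Delta^0_*$.*

In Theorems B and C, the cases of the lattices $M^\Psi$ and $L^\Psi$ are known or close to the results quoted above. They are included because the proofs are the same. The analytic cases are the new ones.

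**Corollary D.** *Let $\Psi\in\Delta^0_*$. The best constant in the inequality $\omega\le C\operatorname{wk}$ on $L^\Phi$ is $C=\beta_\Psi$. In particular, there is a separable Orlicz space on $[0,1]$ in which $\omega$ and $\operatorname{wk}$ are not equivalent.*

The two measures are known to be inequivalent in specially constructed spaces. Whether this can happen in a "classical" space is asked in [HK] and again in [Ka]. Corollary D gives an example among Orlicz function spaces.

## 2. Proof of Theorem A(1)

Let $K\subset X^*$ be any bounded set such that $\|Tf\|=\sup_{x^*\in K}|x^*(f)|$ for all $f\in X$, for instance $K=T^*B_{Y^*}$. We prove that
$$m(T)=c(T)\le\operatorname{wk}(K),\quad\text{with equality if }\Psi\in\nabla_2. \tag{3}$$

**Step 1: $c(T)\le m(T)$.** This is a variant of an argument in [LLQR1]. Let $(f_n)$ be admissible and let $(r_n)$ be independent random signs. Pointwise on $\Omega$,
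$$\max_{n\le N}|f_n|\le\mathbb E\Big|\sum_{n\le N}r_nf_n\Big|.$$
Jensen's inequality and monotone convergence give $I(\sup_n|f_n|)\le1$. By Khintchine's inequality, $(\sum|f_n|^2)^{1/2}$ is integrable, so $f_n\to0$ almost everywhere. Dominated convergence gives $I(f_n)\to0$. Hence $\limsup\|Tf_n\|\le m(T)$.

**Step 2: $m(T)\le c(T)$.** Choose $f_n\in X$ with $I(f_n)\to0$ and $\|Tf_n\|\to m(T)$. Then $f_n\to0$ in measure. Fix $0<s<1$. For $0\le h\in M^\Psi$,
$$\Psi(h+s|f_n|)\le(1-s)\Psi\Big(\frac h{1-s}\Big)+s\Psi(|f_n|).$$
The right-hand side is uniformly integrable, so $I(h+s|f_n|)\to I(h)$ by Vitali's theorem.

We can therefore choose $n_1<n_2<\cdots$ inductively so that $I(s\sum_{k\le N}|f_{n_k}|)<1$ for every $N$. The sequence $(sf_{n_k})$ is admissible, so $c(T)\ge s\,m(T)$. Let $s\to1$.

**Step 3: $c(T)\le\operatorname{wk}(K)$.** Let $0<a<c(T)$ and $\varepsilon>0$. Choose an admissible sequence $(f_n)$ and $x_n^*\in K$ with $|x_n^*(f_n)|>a$. We have $\sum_j|x_n^*(f_j)|\le\|x_n^*\|$. By Rosenthal's lemma [Di, Ch. VII], after passing to a subsequence we may assume that $\sum_{j\ne n}|x_n^*(f_j)|<\varepsilon$ for all $n$.

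Let $F_k\in B_{X^{**}}$ be the weak* sum $\sum_{j\ge k}f_j$, and let $\xi\in X^{***}$ be a weak* cluster point of $(x_n^*)$. Then $|\xi(F_k)|\ge a-\varepsilon$ for all $k$, whereas $F_k(x^*)\to0$ for every $x^*\in X^*$. Hence $\operatorname{dist}(\xi,X^*)\ge a-\varepsilon$.

**Step 4: $\operatorname{wk}(K)\le m(T)$ if $\Psi\in\nabla_2$.** Identify $X^{**}$ with the weak* closure of $X$ in $L^\Psi$, and fix $f\in B_{X^{**}}$. Consider the convex sets
$$\mathcal C_k=\{\theta f:\ 0\le\theta\le1,\ \ \theta=1\text{ on }\{|f|\le k\},\ \ \theta f\in L^\infty\}\subset M^\Psi .$$
The function $f$ lies in the weak* closures of both $\mathcal C_k$ and $X$. So no element of $L^\Phi$ separates these two sets by a positive gap, and the Hahn–Banach theorem gives $\operatorname{dist}(\mathcal C_k,X)=0$. Choose $g_k\in X$ and $\theta_kf\in\mathcal C_k$ with $\|g_k-\theta_kf\|_\Psi\le1/k$. Then $g_k\to f$ weak*.

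Since $|\theta_kf-\theta_lf|\le|f|1_{\{|f|>\min(k,l)\}}$, we have $I(\theta_kf-\theta_lf)\to0$ as $k,l\to\infty$. By convexity, $I(s(g_k-g_l))\to0$ for every $0<s<1$. Consequently
$$\gamma_k:=\sup_{l\ge k}\|T(g_l-g_k)\|\quad\text{satisfies}\quad\limsup_k\gamma_k\le m(T).$$

For $x^*\in K$ we have $|\langle f-g_k,x^*\rangle|\le\gamma_k$. Hence $|\xi(f-g_k)|\le\gamma_k$ for every $\xi\in\overline K^{\,w^*}$. With $x_0^*=\xi|_X\in X^*$, we obtain
$$|(\xi-x_0^*)(f)|=\lim_k|\xi(f-g_k)|\le m(T).$$
Since $f\in B_{X^{**}}$ was arbitrary, $\operatorname{dist}(\xi,X^*)\le m(T)$. ∎

## 3. The best constant and the necessity of $\Delta^0$

From now on, $(Z,Z_0,A)$ denotes either $(L^\Psi,M^\Psi,L^\infty)$ or $(H^\Psi,HM^\Psi,H^\infty)$. In both cases $AZ\subset Z$ and $Z\cap L^\infty=A$.

Let $w\in L^\Psi$ be bounded below by a positive constant. Put $[w]=w$ in the first case, and let $[w]$ be the outer function with modulus $w$ and $[w](0)>0$ in the second. In both cases
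$$[w]\in Z,\qquad |[w]|=w,\qquad 1/[w]\in A .$$

### A test operator

Let $x_n\to\infty$. After passing to a subsequence, there are disjoint sets $E_n$ with $\mathbb P(E_n)=1/\Psi(x_n)$. Put
$$F_n=[x_n1_{E_n}+2^{-n}1_{E_n^c}]\in A,\qquad (Vf)_n=\frac1{\mathbb P(E_n)}\int_{E_n}\frac f{F_n}\,d\mathbb P .$$
Jensen's inequality on each $E_n$ gives
$$\sum_n\frac{\Psi(x_n|(Vf)_n|)}{\Psi(x_n)}\le I(f). \tag{4}$$
So $V:Z\to\ell_\infty$ is a contraction. Moreover,
$$\|VF_n\|\ge1,\qquad\|F_n\|_\Psi\le1+o(1),\qquad\|F_n\|_1\le\frac{x_n}{\Psi(x_n)}+2^{-n}\to0. \tag{5}$$
Hence $\rho(V|_{Z_0})=1$.

### Proof of Theorem A(2)

If $I(f_n)\to0$, then $\|f_n\|_1\to0$ by Jensen's inequality. So $m(T)\le\rho(T)$ for every $\Psi$.

Let $\beta>\beta_\Psi$. For each $\kappa>0$ there is $C_\kappa$ such that $\Psi(x/\beta)\le\kappa\Psi(x)+C_\kappa x$ for all $x\ge0$. If $f_n\in B_X$ and $\|f_n\|_1\to0$, it follows that $I(f_n/\beta)\to0$. Thus $\rho(T)\le\beta\,m(T)$. Since $\Delta^0$ implies $\nabla_2$, part (1) gives both inequalities.

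For optimality, let $\beta=1$ or $1<\beta<\beta_\Psi$. There are $\kappa>0$ and $x_n\to\infty$ with $\Psi(x_n/\beta)\ge\kappa\Psi(x_n)$. Construct $V$ from this sequence. By (4), $I(f)<\kappa$ implies $\|Vf\|\le1/\beta$. Therefore
$$m(V|_{Z_0})\le1/\beta,\qquad\rho(V|_{Z_0})=1. \tag{6}$$
Together with part (1), this excludes every constant smaller than $\beta_\Psi$. ∎

### Proof of Theorem A(3)

Sufficiency follows from part (2). For necessity we use an elementary fact.

**Lemma 1.** *Let $\mathcal B\subset\ell_\infty$ be bounded, and suppose that $\sup_{a\in\mathcal B}\#\{n:|a_n|>t\}<\infty$ for each $t>0$. Then $\mathcal B$ is a relatively weakly compact subset of $c_0$.*

*Proof.* The pointwise closure of $\mathcal B$ is pointwise compact and satisfies the same bounds, so it lies in $c_0$. On bounded subsets of $c_0$, the pointwise and weak topologies agree. ∎

Suppose that $\Psi\notin\Delta^0$. For every $j\ge1$ there is $\kappa_j>0$ such that
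$$\Psi(2^{-j}x)\ge\kappa_j\Psi(x) \tag{7}$$
for some arbitrarily large values of $x$. These values depend on $j$, so we mix them. The use of such mixtures goes back to Lindenstrauss and Tzafriri; see also [As].

Let $\alpha>0$ be the measure of the nonatomic part of $\Omega$. For $1\le j\le n$, choose $x_{nj}\ge1$ satisfying (7) and $\Psi(x_{nj})/x_{nj}\ge2^n/\alpha$. There are pairwise disjoint sets $E_{nj}$ with $\mathbb P(E_{nj})=2^{-j}/\Psi(x_{nj})$, because these numbers sum to at most $\alpha$. Put
$$f_n=\sum_{j\le n}x_{nj}1_{E_{nj}}.$$
Then $\frac12\le I(f_n)\le1$, so $\frac12\le\|f_n\|_\Psi\le1$. Also $\|f_n\|_1\le2^{-n}$.

Let $X\subset M^\Psi$ be the closed span of the disjoint functions $f_n$, and put $T(\sum a_nf_n)=(a_n)\in c_0$. Then $\|T\|\le2$. Since $\|Tf_n\|=1$, condition (W) fails.

If $\sum a_nf_n\in B_X$, then $\sum_nI(a_nf_n)\le1$. By (7), each $n\ge j$ with $|a_n|\ge2^{-j}$ contributes at least $2^{-j}\kappa_j$ to this sum. So at most $j+2^j/\kappa_j$ indices satisfy $|a_n|\ge2^{-j}$. By Lemma 1, $T$ is weakly compact. ∎

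**Remark.** Replacing $\|f\|_1$ by $\|f\|_p$ in (W) does not help. Put $h(x)=\Psi(x)/x^p$ for $x\ge1$. If $h$ is bounded, every operator satisfies the modified inequality. If $h$ is unbounded, the same construction works with $\|f_n\|_p\to0$, provided that (7) holds at points where $h$ is arbitrarily large.

This proviso is clear if $h\to\infty$. Otherwise, take $y$ with $h(y)>2^{jp}\liminf h$. Since $h(x')\ge2^{-jp}h(x)$ for $x\le x'\le2^jx$, the sequence $(h(2^{ij}y))_{i\ge0}$ cannot be nondecreasing. At the first point $x=2^{ij}y$ where it decreases, (7) holds with $\kappa_j=2^{-jp}$, and $h(x)\ge2^{-jp}h(y)$.

## 4. The condition $\Delta^0_*$ and Theorem B

**Lemma 2.** *Let $\Psi\in\Delta^0_*$.*

*(a) For every sequence of positive numbers $(\eta_j)_{j\ge1}$ there are $J$ and $x_0\ge1$ such that each $x\ge x_0$ satisfies $\Psi(2^{-j}x)\le\eta_j\Psi(x)$ for some $j\le J$.*

*(b) For every $p\ge1$ there is $B_p\ge1$ such that $\Psi(x)/x^p\le B_p\Psi(y)/y^p$ whenever $1\le x\le y$. In particular, $\Psi\in\nabla_2$.*

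*Proof.* (a) Otherwise there are $x_n\ge n$ with $\Psi(2^{-j}x_n)>\eta_j\Psi(x_n)$ for all $j\le n$. This sequence satisfies (1).

(b) Put $h(x)=\Psi(x)/x^p$ and apply (a) with $\eta_j=2^{-jp}$. From any $z\ge x_0$ we can move to some $2^{-j}z$, $1\le j\le J$, without increasing $h$. If $x_0\le x\le y$, such moves lead from $y$ to a point $z\in[x,2^Jx)$. Then $h(x)\le2^{Jp}h(z)\le2^{Jp}h(y)$. The remaining cases follow because $h$ is continuous and positive on $[1,x_0]$.

Finally, $\Psi(\lambda x)\ge2\lambda\Psi(x)$ for $x\ge1$ and $\lambda=2B_2$. ∎

By (b), $L^\Psi\subset L^q$ for every finite $q$. By Hölder's inequality, under $\Delta^0_*$ neither (W) nor $\rho(T)$ changes if $\|\cdot\|_1$ is replaced by $\|\cdot\|_p$ with $1\le p<\infty$.

**Example 3: $\Delta^0_*$ does not imply $\Delta^0$.** The following function is in the spirit of Astashkin's example [As]. Let $(j_n)$ be a sequence of positive integers taking every value infinitely often. Let $(q_k)_{k\ge1}$ be the concatenation of the blocks
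$$(n+3,\ \underbrace{j_n+3,\dots,j_n+3}_{j_n\text{ times}}),\qquad n=1,2,\dots$$
Put $\Psi(0)=0$, $\Psi(1)=1$ and $\Psi(2^k)=q_1\cdots q_k$, and interpolate linearly. Since $q_k\ge4$, this is an Orlicz function. For each $j$, we have $\Psi(2^{k+j})/\Psi(2^k)=(j+3)^j$ for infinitely many $k$. So $\Psi\notin\Delta^0$.

Now let $x_i\to\infty$, with $2^{k_i}\le x_i<2^{k_i+1}$, and let the index $k_i$ lie in block number $n_i$. For fixed $l$ and large $i$,
$$\Psi(x_i)/\Psi(2^{-l-1}x_i)\ge q_{k_i}q_{k_i-1}\cdots q_{k_i-l+1}.$$
If $(j_{n_i})$ is unbounded, the right side is unbounded for $l=1$, because $q_{k_i}\ge\min(n_i,j_{n_i})$. If $j_{n_i}\le J$ for all $i$, the right side is at least $n_i$ for $l=J+1$. So (1) never holds, and $\Psi\in\Delta^0_*$.

The function $\Psi(x)+x^2$ lies between $\Psi$ and $5\Psi$ on $[1,\infty)$, so it is a strictly convex example.

**Lemma 4.** *Let $s>0$ and $0\le u_k\le s2^k$ for $0\le k\le N$. Then*
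$$\Psi\Big(\frac14\sum_ku_k\Big)\le\sum_k\frac{\Psi(s2^k)}{s2^k}\,u_k .$$

*Proof.* The partial sums $\sigma_k=\frac14\sum_{i\le k}u_i$ satisfy $\sigma_k\le s2^{k-1}$. By convexity, $\Psi$ is Lipschitz on $[0,s2^{k-1}]$ with constant $2\Psi(s2^k)/(s2^k)$. Sum the resulting bounds on $\Psi(\sigma_k)-\Psi(\sigma_{k-1})$, where $\sigma_{-1}=0$. ∎

### Proof of Theorem B

Let $\Psi\in\Delta^0_*$ and let $X$ admit truncations. By Lemma 2 and Theorem A(1), $T$ is weakly compact if and only if $m(T)=0$. Since $m(T)\le\rho(T)$, it suffices to show that $m(T)=0$ implies $\rho(T)=0$.

Fix $\varepsilon>0$. Since $m(T)=0$, there are $\eta_j>0$ such that
$$g\in X,\quad I(g)\le2B_2\eta_j\quad\Longrightarrow\quad\|Tg\|\le\varepsilon4^{-j}. \tag{8}$$
By Lemma 2(a), there are $J$ and $k_0\ge0$ such that for every $k\ge k_0$ we can choose $j(k)\in\{1,\dots,J\}$ with
$$\Psi(2^{k-j(k)})\le\eta_{j(k)}\Psi(2^k).$$

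Let $f\in B_X\cap L^\infty$, and put $a_k=\int_{\{|f|>2^k\}}|f|\,d\mathbb P$. By Lemma 2(b) with $p=2$,
$$\sum_{k\ge0}2^{-k}\Psi(2^k)a_k\le B_2\int_{\{|f|>1\}}\frac{\Psi(|f|)}{|f|}\sum_{1\le2^k<|f|}2^k\,d\mathbb P\le2B_2. \tag{9}$$

Let $g_k\in X$ be given by (2) with $t=2^k$, so that $g_k=f$ for large $k$. The differences $d_k=g_{k+1}-g_k$ satisfy
$$\|d_k\|_\infty\le3D2^k,\qquad\|d_k\|_1\le2Da_k.$$
Group them according to the value of $j(k)$:
$$f=g_{k_0}+\sum_{j=1}^Jh_j,\qquad h_j=\sum_{k\ge k_0,\ j(k)=j}d_k\in X .$$

Apply Lemma 4 pointwise with $s=2^{-j}$, taking $u_k=2^{-j}|d_k|/(3D)$ for the indices occurring in $h_j$ and $u_k=0$ otherwise. Integrating and using (9), we get
$$I\Big(\frac{h_j}{12D2^j}\Big)\le\sum_{k\ge k_0,\ j(k)=j}2^{-k}\Psi(2^{k-j})a_k\le2B_2\eta_j .$$
By (8), $\|Th_j\|\le12D\varepsilon2^{-j}$. Hence
$$\|Tf\|\le\|T\|\,\|g_{k_0}\|_\Psi+12D\varepsilon .$$

We have $\|g_{k_0}\|_\infty\le L:=D2^{k_0}$ and $\|g_{k_0}\|_1\le(1+D)\|f\|_1$. For every $\lambda>0$, convexity gives $I(\lambda g_{k_0})\le\Psi(\lambda L)\|g_{k_0}\|_1/L$. Since $L$ does not depend on $f$, it follows that $\|g_{k_0}\|_\Psi\to0$ uniformly as $\|f\|_1\to0$. By density of $X\cap L^\infty$, we obtain $\rho(T)\le12D\varepsilon$. Thus $\rho(T)=0$.

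Conversely, let $\Psi\notin\Delta^0_*$, and construct $V$ from a sequence satisfying (1). By (4) and Lemma 1, $V$ is weakly compact on $Z$. But $\rho(V|_{Z_0})=1$. ∎

## 5. Proof of Theorem C

We use two known theorems about $A=L^\infty$ and $A=H^\infty$.

* **(F1)** $A$ has property (V). This is due to Pełczyński for $C(K)$ spaces and to Bourgain [Bo] for $H^\infty$.
* **(F2)** Every weakly compact operator $U:A\to Y$ is absolutely continuous. That is, there is a $2$-summing operator $j$ on $A$ such that, for every $\varepsilon>0$, we have $\|Ug\|\le N_\varepsilon\|jg\|+\varepsilon\|g\|_\infty$ for some $N_\varepsilon$ and all $g\in A$. This is due to Niculescu for $C(K)$ spaces [DJT, Ch. 15] and to Lefèvre [Lef] for $H^\infty$.

By Pietsch's theorem, there is a state $\nu$ on $L^\infty$ with $\|jg\|^2\le C\nu(|g|^2)\le C\|g\|_\infty\nu(|g|)$. So (F2) gives, for every $\varepsilon>0$,
$$\|Ug\|\le C_\varepsilon\,\nu(|g|)+\varepsilon\|g\|_\infty\qquad(g\in A). \tag{10}$$
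Only (F1) is needed for part (1) of the theorem.

### Reduction to bounded functions

For $0\le h\in L^\Psi$ and $t>0$, consider the standard cut-off
$$G_t=1/[\max(1,h/t)]\in A,\qquad|G_t|=\min(1,t/h).$$
Then $G_t\to1$ in measure as $t\to\infty$. This is obvious for $A=L^\infty$. For $A=H^\infty$ it follows from
$$\|1-G_t\|_2^2\le2-2G_t(0)=2-2\exp\Big(-\int\log^+(h/t)\,d\mathbb P\Big)\to0 .$$
If $f\in Z$ and $|f|\le h$, then $G_tf\in A$.

The next lemma is an analytic version of a domination lemma used for $L^\Psi$ in [LLQR2].

**Lemma 5.** *Let $h_n\ge0$ satisfy $I(h_n)<\infty$ for every $n$. There are $F\in Z$ and $v_n\in A$ such that $|v_n|h_n\le1$ and, for every $f\in Z$ with $|f|\le h_n$,*
$$v_nf\in B_A,\qquad f-Fv_nf\in A .$$

*Proof.* Since $|1-G_t|\le2$, dominated convergence gives a cut-off $G^{(n)}$ for $h_n$ with $I\big((1-G^{(n)})h_n/2\big)\le2^{-n}$. Put
$$w=\max\Big(1,\ \sup_n|1-G^{(n)}|h_n\Big).$$
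Then $I(w/2)\le\Psi(1/2)+1$, so $w\in L^\Psi$. Take $F=[w]$ and $v_n=(1-G^{(n)})/F$. Then $|v_n|h_n\le1$. If $f\in Z$ and $|f|\le h_n$, then $v_nf\in Z$ is bounded by $1$, and $f-Fv_nf=G^{(n)}f\in A$. ∎

### $\nabla_2$ implies property (V)

Let $\Psi\in\nabla_2$. The space $Z$ is weak* closed in $L^\Psi=(L^\Phi)^*$. For $f\in Z$, the cut-offs for $h=|f|$ satisfy $G_tf\to f$ weak*. Hence $Z=Z_0^{**}$.

Let $T:Z\to Y$ satisfy $c(T)=0$. By Theorem A(1), $T_0=T|_{Z_0}$ is weakly compact. So $R=T_0^{**}$ maps $Z$ into $Y$, is weakly compact, and is weak*-to-weak continuous. The operator
$$S=T-R$$
vanishes on $Z_0$, and $c(S)\le c(T)+c(R)=0$.

For $F\in Z$, define $U_F:A\to Y$ by $U_Fg=S(Fg)$. Then $c(U_F)=0$, so $U_F$ is weakly compact by (F1). Since $S$ vanishes on $A$, in the setting of Lemma 5 we have
$$Sf=U_F(v_nf)\qquad(f\in Z,\ |f|\le h_n). \tag{11}$$

Given a sequence $(f_n)$ in $B_Z$, apply Lemma 5 with $h_n=|f_n|$. By (11), all the vectors $Sf_n$ lie in the relatively weakly compact set $U_F(B_A)$. By the Eberlein–Šmulian theorem, $S$ is weakly compact, and hence so is $T=R+S$.

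Thus $Z$ has property (V). A dual space with property (V) is a Grothendieck space (see [LLQR2]), so $Z$ is also a Grothendieck space.

### Under $\nabla_2$, (N) implies weak compactness

Let $(f_n)$ be admissible in $Z$. The Cauchy–Schwarz and Khintchine inequalities give the pointwise bound
$$\sum_{n\le N}|f_n|\le C\sqrt N\ \mathbb E\Big|\sum_{n\le N}r_nf_n\Big|.$$
Hence $\sum_{n\le N}\phi(|f_n|)\le C\|\phi\|\sqrt N$. The same holds for every subsequence, so $\phi(|f_n|)\to0$. Thus (N) gives $c(T)=0$, and $T$ is weakly compact by property (V).

### Under $\Delta^0_*$, weak compactness implies (N)

Let $T$ be weakly compact, and write $T=R+S$ as above. By Theorem B, $T_0$ satisfies (W). For $f\in Z$, the vector $Rf$ is the weak limit of $T_0(G_tf)$, and $|G_tf|\le|f|$. So $R$ satisfies (W) on all of $Z$.

To treat $S$, fix $\varepsilon>0$ and put
$$\mathcal E=\{|f|:\ f\in B_Z,\ \|Sf\|>\varepsilon\}.$$
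We claim that $0$ is not in the norm closure of $\operatorname{conv}\mathcal E$.

Otherwise there are finite convex combinations $u_n=\sum_i\lambda_{ni}|f_{ni}|$ with
$$f_{ni}\in B_Z,\qquad\|Sf_{ni}\|>\varepsilon,\qquad\|u_n\|_\Psi\le1/n.$$
The functions $h_n=\max(nu_n,\max_i|f_{ni}|)$ satisfy $I(h_n)<\infty$. Apply Lemma 5 to them, and put $g_{ni}=v_nf_{ni}\in B_A$. Then
$$\sum_i\lambda_{ni}|g_{ni}|=|v_n|u_n\le1/n.$$
By (11), and by (10) applied to the weakly compact operator $U_F$,
$$\varepsilon<\sum_i\lambda_{ni}\|U_Fg_{ni}\|\le C_{\varepsilon/2}\,\nu\Big(\sum_i\lambda_{ni}|g_{ni}|\Big)+\frac\varepsilon2\le\frac{C_{\varepsilon/2}}n+\frac\varepsilon2 .$$
This is false for large $n$, which proves the claim.

By the Hahn–Banach theorem in real $L^\Psi$, some norm-one functional is bounded below on $\mathcal E$ by a constant $\delta>0$. Its modulus $\phi_\varepsilon$ is positive, has norm one, and has the same lower bound. A unit vector $f\in Z$ satisfies either $\|Sf\|\le\varepsilon$ or $\phi_\varepsilon(|f|)\ge\delta$. Therefore
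$$\|Sf\|\le\frac{\|S\|}\delta\,\phi_\varepsilon(|f|)+\varepsilon\|f\|_\Psi\qquad(f\in Z).$$
So $T$ satisfies (N) with $\phi(u)=\int u\,d\mathbb P+\sum_{k\ge1}2^{-k}\phi_{1/k}(u)$.

### Necessity of the conditions

Suppose that $\Psi\notin\nabla_2$. Then there is $0\le g\in L^\Phi\setminus M^\Phi$. The truncations $g1_{\{g\le k\}}$ are not norm Cauchy, so there are disjoint sets $E_n$ with $\inf_n\|g1_{E_n}\|_{L^\Phi}>0$. Choose $\delta>0$ and $0\le u_n\in B_{L^\Psi}$ with $\int_{E_n}u_ng\,d\mathbb P\ge\delta$.

Put $F_n=[1+u_n]$ and define $Q:Z\to\ell_1$ by
$$(Qf)_n=\int_{E_n}fg\,\frac{|F_n|}{F_n}\,d\mathbb P .$$
The sequence $(F_n)$ is bounded in $Z$, and $(QF_n)_n\ge\delta$. So $Q$ is not compact, and by Schur's theorem it is not weakly compact.

Since $\ell_1$ contains no copy of $c_0$, the space $Z$ fails property (V). Since $\ell_1$ is separable, $Z$ is not a Grothendieck space. Since $\|Qf\|\le\int|f|g\,d\mathbb P$, condition (N) does not characterize weak compactness.

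Finally, suppose that $\Psi\in\nabla_2\setminus\Delta^0_*$. Take the weakly compact operator $V$ from the end of §4 and the functions $F_n$ from (5). The sequence $(|F_n|)$ is bounded in $M^\Psi$ and tends to $0$ in $L^1$. Since $L^\infty$ is dense in $L^\Phi$, it is weakly null. Thus $\phi(|F_n|)\to0$ for every $\phi\in(L^\Psi)^*$, while $\|VF_n\|\ge1$. So $V$ fails (N). ∎

## 6. Applications

### Proof of Corollary D

For a bounded set $K\subset L^\Phi$, define $T_K:M^\Psi\to\ell_\infty(K)$ by $T_Kf=(\int fg\,d\mathbb P)_{g\in K}$. By (3), $\operatorname{wk}(K)=m(T_K)$. We show that $\omega(K)=\rho(T_K)$.

Suppose that $K\subset K_0+\varepsilon B_{L^\Phi}$ with $K_0$ weakly compact. Then $m(T_{K_0})=0$, so $\rho(T_{K_0})=0$ by Theorem B. Hence $\rho(T_K)\le\varepsilon$.

Conversely, suppose that $\|T_Kf\|\le C\|f\|_1+\varepsilon\|f\|_\Psi$ for all $f\in M^\Psi$. The Hahn–Banach theorem gives $K\subset CB_{L^\infty}+\varepsilon B_{L^\Phi}$. The set $B_{L^\infty}$ is relatively weakly compact in $L^\Phi$, by (3) applied to the inclusion $M^\Psi\to L^1$. Hence $\omega(K)\le\varepsilon$.

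If $\beta_\Psi<\infty$, Theorem A now gives $\omega\le\beta_\Psi\operatorname{wk}$. For $\beta=1$ or $1<\beta<\beta_\Psi$, take the coordinate functionals of the operator $V$ in (6):
$$K=\Big\{\frac{1_{E_n}}{x_n\mathbb P(E_n)}:n\ge1\Big\}.$$
Then $\omega(K)=1$ and $\operatorname{wk}(K)\le1/\beta$. So the best constant is $\beta_\Psi$.

For the function of Example 3 we have $\beta_\Psi=\infty$, and $L^\Phi[0,1]$ is separable because $\Phi\in\Delta_2$. ∎

### Composition operators

The original purpose of (W) was to prove that, under $\Delta^0$, weakly compact composition operators on $H^\Psi$ are compact [LLQR3]. Theorem B weakens the hypothesis.

**Corollary E.** *If $\Psi\in\Delta^0_*$, every weakly compact composition operator $C_\varphi$ on $H^\Psi$ is compact.*

*Proof.* For $|\zeta|=1$ and $0<r<1$, put
$$f_{\zeta,r}(z)=\Psi^{-1}\Big(\frac1{1-r}\Big)\Big(\frac{1-r}{1-\bar\zeta rz}\Big)^2 .$$
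By [LLQR3], in the form quoted in [LLQR1, §2], $C_\varphi$ is compact whenever $\sup_\zeta\|C_\varphi f_{\zeta,r}\|_\Psi\to0$ as $r\to1$.

The squared factor is bounded by $1$ and has $L^1$ norm at most $1-r$. Hence $I(f_{\zeta,r})\le1$, and
$$\|f_{\zeta,r}\|_1\le(1-r)\Psi^{-1}\big(1/(1-r)\big)\to0.$$
By Theorem B, the restriction of $C_\varphi$ to $HM^\Psi$ satisfies (W), which gives the required limit. ∎

## References

[As] S. V. Astashkin, *Disjointly homogeneous Orlicz spaces revisited*, arXiv:2005.04640.

[Bo] J. Bourgain, *$H^\infty$ is a Grothendieck space*, Studia Math. 75 (1983), 193–216.

[Di] J. Diestel, *Sequences and Series in Banach Spaces*, Springer, 1984.

[DJT] J. Diestel, H. Jarchow, A. Tonge, *Absolutely Summing Operators*, Cambridge University Press, 1995.

[HK] J. Hamhalter, O. F. K. Kalenda, *Measures of weak non-compactness in spaces of nuclear operators*, arXiv:1711.08906.

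[Jo] P. W. Jones, *$L^\infty$ estimates for the $\bar\partial$ problem in a half-plane*, Acta Math. 150 (1983), 137–152.

[Ka] O. F. K. Kalenda, *Quantitative Schur property and measures of weak non-compactness*, arXiv:2505.12893.

[Lef] P. Lefèvre, *Some characterizations of weakly compact operators on $H^\infty$ and on the disk algebra. Application to composition operators*, J. Operator Theory 54 (2005), 229–238.

[LLQR1] P. Lefèvre, D. Li, H. Queffélec, L. Rodríguez-Piazza, *A criterion of weak compactness for operators on subspaces of Orlicz spaces*, arXiv:0806.4204.

[LLQR2] P. Lefèvre, D. Li, H. Queffélec, L. Rodríguez-Piazza, *Weak compactness and Orlicz spaces*, Colloq. Math. 112 (2008), 23–32.

[LLQR3] P. Lefèvre, D. Li, H. Queffélec, L. Rodríguez-Piazza, *Composition operators on Hardy–Orlicz spaces*, Mem. Amer. Math. Soc. 207 (2010), no. 974.

[LMT] K. Leśnik, L. Maligranda, J. Tomaszewski, *Weakly compact sets and weakly compact pointwise multipliers in Banach function lattices*, arXiv:1912.08164.

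[Leu] D. H. Leung, *Weak\* convergence in higher duals of Orlicz spaces*, Proc. Amer. Math. Soc. 103 (1988), 797–800.

[Pe] K.-M. Perfekt, *Weak compactness of operators acting on o–O type spaces*, arXiv:1405.0502.

[Pi] G. Pisier, *Interpolation between $H^p$ spaces and non-commutative generalizations I*, Pacific J. Math. 155 (1992), 341–368.

[RR] M. M. Rao, Z. D. Ren, *Theory of Orlicz Spaces*, Marcel Dekker, 1991.
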